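\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\Aa{\mathcal{A}}
\newcommand\BB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\DD{\mathcal{D}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\RR{\mathcal{R}}
\newcommand\Ss{\mathcal{S}}
\newcommand\RRR{\mathbb{R}}
\newcommand\ZZZ{\mathbb{Z}}
\newcommand\xx{\mathbf{x}}
\newcommand\pp{\mathbf{p}}
\newcommand\inv{^{-1}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\id{id}

\title{The CPT Theorem in Curved Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
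\maketitle

\section{Introduction and Motivation}\label{intro}

In a gravitational field, CPT invariance is a statement about two spacetimes. Let $M$ be a spacetime, and let $\bar M$ have the same metric but the opposite orientations of both time and space. The statement is that whatever matter can do in $M$, antimatter can do in $\bar M$: the two algebras of observables are anti-linearly isomorphic, compatibly with localisation and with the dynamics. We prove this for quantum field theories that obey the usual CPT theorem in flat space and whose response to a weak gravitational field is smooth, uniformly at short distances.

Why does the flat theorem not settle the matter? Its proofs rest on the fact that a spacetime reflection is connected to the identity in the complex Lorentz group. This is so in axiomatic field theory \cite{Jost,BW}, and Greaves and Thomas \cite{GT} showed that the same mechanism accounts for the CPT invariance of polynomial Lagrangians. A curved spacetime usually has no isometries to complexify. One can still complexify at each point of a Lagrangian density, but that does not produce an isomorphism of quantum theories; the possibility of anomalies, for instance, is expressly left aside in \cite{GT}.

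The setting for the curved problem is locally covariant field theory \cite{BFV}, in which Verch \cite{Verch} proved a spin-statistics theorem. Hollands \cite{Hollands} proved that the operator product expansion is CPT invariant on analytic spacetimes, assuming that it depends analytically on the metric. He left open whether, and under what circumstances, the algebras of $M$ and $\bar M$ are themselves isomorphic; see also \cite[\S5]{Fredenhagen}, where CPT invariance is formulated as a natural equivalence of functors. Hollands and Wald \cite{HW10} obtained a CPT theorem for theories that are \emph{defined} by such an expansion, and this is the form in which the theorem is presented in their review \cite{HW23}. But the expansion is only asymptotic. It cannot exclude a violation of CPT that vanishes to all orders at short distances, and it does not say how a given algebra of observables evolves through a finite piece of curved spacetime.

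Our result answers Hollands's question. It has four main features.

(1) The conclusion is an exact, natural isomorphism of operator algebras. The metrics are smooth and may be arbitrarily far from flat. We assume no Lagrangian, no operator product expansion and no analytic dependence on the metric.

(2) CPT invariance is derived from a rigidity theorem: a theory is determined on curved spacetimes by finitely many orders of perturbation theory about flat space. In four dimensions the first order is enough, so \emph{the Minkowski theory and its stress tensor determine the curved theory}. This is a non-perturbative counterpart of the uniqueness theorems of renormalisation theory \cite{EG,HW01}.

(3) The new tool is geometric. Evolution through a strong gravitational field can be written, by a formula independent of the theory, as a product of evolutions through weak, microscopic perturbations of flat space and their inverses. The number of factors is polynomial in the inverse of their strength, and this leaves no room for effects that vanish to all orders.

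(4) The short-distance hypothesis cannot be omitted. We exhibit a locally covariant theory that has the flat limit and the perturbation series of the free scalar field, but whose CPT symmetry does not extend to curved spacetime.

Two limits should be stated at once. The theorem concerns observables localised in topologically trivial regions, of any size. And while we verify the hypotheses for the Klein--Gordon field, we do not verify them for an interacting model.

Section \ref{theories} sets out the assumptions, and section \ref{overview} summarises the results. Section \ref{fragmentation} proves the product formula, and section \ref{rigidity} deduces rigidity from it. The CPT theorem follows in section \ref{cpt}, and the sharper four-dimensional rigidity theorem in section \ref{four}. Section \ref{counter} gives the counterexample, and section \ref{conclusion} concludes. Appendix \ref{maths} lists the standard facts we use, Appendix \ref{KG} treats the Klein--Gordon field, and Appendix \ref{proofs} contains the proofs of the lemmas.

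\section{Field Theories and Their Response to the Metric}\label{theories}

\subsection{Locally covariant theories}
Fix a dimension $d\geq2$. A \emph{spacetime} is an oriented, time-oriented, globally hyperbolic smooth Lorentzian $d$-manifold. It is \emph{elementary} if its smooth spacelike Cauchy surfaces are diffeomorphic to $\RRR^{d-1}$. A \emph{region} of a spacetime is a causally convex open subset that is an elementary spacetime. A \emph{morphism} is an isometric embedding onto a region, preserving both orientations.

A \emph{theory} is a functor $\Aa$ from elementary spacetimes to unital $C^*$-algebras and injective unital $*$-homomorphisms. For a region $O\subset M$ we regard $\Aa(O)$ as a subalgebra of $\Aa(M)$. Any theory in the sense of \cite{BFV} restricts to such a functor. So do the observables of a theory with fermions, since an elementary spacetime has only one spin structure up to isomorphism. We always assume:
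\begin{quote}
\textbf{(CPT-1)} $\Aa(M)$ is generated by the algebras of relatively compact regions, and $\Aa(O)=\Aa(M)$ if $O$ contains a Cauchy surface of $M$ (the time-slice axiom).
\end{quote}

\subsection{Responses}
Write $x=(t,\xx)\in\RRR^d$ and $\eta=\operatorname{diag}(-1,1,\ldots,1)$. Let $\CC$ be the set of real symmetric matrices with negative time-time entry and positive-definite spatial block. It is open and convex, and its elements are Lorentzian. Let $\GG$ be the set of smooth $g\colon\RRR^d\to\CC$ equal to $\eta$ outside a compact set. The coordinate speed of light is bounded on compact subsets of $\CC$. Hence each $g\in\GG$ defines an elementary spacetime $M_g$, with $\partial_t$ future-directed, in which the surfaces of constant $t$ are Cauchy.

For large $T$, the half-spaces $\pm t>T$ are regions of both $M_\eta$ and $M_g$. By (CPT-1) they give isomorphisms $\iota_g^\pm\colon\Aa(M_\eta)\to\Aa(M_g)$. The automorphism
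$$\beta(g)=(\iota_g^+)\inv\circ\iota_g^-$$
of $\Aa(M_\eta)$ is the \emph{relative Cauchy evolution} \cite{BFV}. It describes scattering by the field $g$.

A \emph{cut} for $g$ is a $g$-spacelike graph $t=u(\xx)$, with $u$ smooth and constant outside a compact set.

\begin{definition}
A \emph{response} is a map $\beta$ from $\GG$ to a group, with $\beta(\eta)=1$, such that:
\begin{enumerate}
\item[(R1)] $\beta(\phi^*g)=\beta(g)$ if $\phi$ is a compactly supported diffeomorphism and $g,\phi^*g\in\GG$.
\item[(R2)] If $g,g+k,g+l,g+k+l\in\GG$, and some cut for $g$ has $\supp k$ strictly below it and $\supp l$ strictly above it, then
$$\beta(g+k+l)=\beta(g+l)\,\beta(g)\inv\beta(g+k).$$
\end{enumerate}
\end{definition}

Condition (R2) is Bogoliubov's causal factorisation; cf.\ \cite{EG,BF}, and \cite{BuF} for perturbations of the metric.

\begin{lemma}\label{rce}
The relative Cauchy evolution is a response. It is covariant under the proper orthochronous Poincar\'e group, whenever both metrics concerned lie in $\GG$. Moreover $\beta(g)$ fixes each element of $\Aa(O)$ if the region $O\subset M_\eta$ is spacelike to $\supp(g-\eta)$.
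\end{lemma}

\subsection{The Minkowski theory}
Let $W$ be the wedge $x^1>|t|$, let $b_s$ be the boost of rapidity $s$ in the direction $x^1$, and let
$$j(t,x^1,x^2,\ldots)=(-t,-x^1,x^2,\ldots).$$
Our second assumption is the flat CPT theorem, in the form that Bisognano and Wichmann \cite{BW} proved for algebras generated by Wightman fields.
\begin{quote}
\textbf{(CPT-2)} $\Aa(M_\eta)$ acts faithfully and irreducibly on a Hilbert space $\HH$. Its Poincar\'e automorphisms are implemented by a continuous positive-energy representation $U$. The translation-invariant vectors are the multiples of a $U$-invariant unit vector $\Omega$. This vector is cyclic and separating for $\RR=\Aa(W)''$, and the modular objects satisfy
$$\Delta^{is}=U(b_{-2\pi s}),\quad JU(\gamma)J=U(j\gamma j),\quad J\Aa(O)J=\Aa(jO).$$
\end{quote}
Two theories \emph{have the same Minkowski theory} if they share $\HH$, $U$, $\Omega$ and the operator algebras $\Aa(O)$ for $O\subset M_\eta$.

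\subsection{Regularity}
Let $\DD$ be the space of real, compactly supported, smooth symmetric tensors on $\RRR^d$, with its usual topology. For $h\in\DD$ put $h_\ell(x)=h(x/\ell)$. Let $H$ be the Hamiltonian, $\HH^\infty$ its space of smooth vectors, and
$$\|\psi\|_{p,\ell}=\|(1+\ell H)^p\psi\|.$$
Suppose that $\beta(\eta+h)$ is implemented by a unitary with non-zero vacuum expectation value. We then write $S(h)$ for the unique implementer with $\ip\Omega{S(h)\Omega}>0$.

The last assumption is that $S(h)^{\pm1}$ have Taylor expansions. The coefficients $T^\pm_m$ are to be symmetric multilinear maps from $\DD^m$ to operators $\HH^\infty\to\HH$, with $T_0^\pm=1$ and with $T_m^\pm(\cdot)\Omega$ continuous. We abbreviate $T_m^\pm(h,\ldots,h)$ to $T_m^\pm(h)$.
\begin{quote}
\textbf{(CPT-3)} There are such maps $T_m^\pm$, and positive integers $p_N$, with the following property. For all integers $N,p\geq0$, all $\alpha>0$ and all bounded $\BB\subset\DD$, there is $c\geq1$ such that, if $h\in\BB$, $0<\ell\leq1$ and $|\lambda|\leq\ell^\alpha/c$, then $S(\lambda h_\ell)$ exists and satisfies \eqref{energy} and \eqref{taylor} for all $\psi\in\HH^\infty$.
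\end{quote}
\begin{gather}
\|S(\lambda h_\ell)^{\pm1}\psi\|_{p,\ell}\leq2\|\psi\|_{p,\ell},\label{energy}\\
\Big\|S(\lambda h_\ell)^{\pm1}\psi-\sum_{m\leq N}\lambda^mT_m^\pm(h_\ell)\psi\Big\|\leq c\,\ell^{-\alpha}|\lambda|^{N+1}\|\psi\|_{p_N,\ell}.\label{taylor}
\end{gather}

\begin{definition}
A theory is \emph{regular} if it satisfies (CPT-1)--(CPT-3).
\end{definition}

We write $T_m$ for $T_m^+$. Up to a numerical factor, $T_1$ is the stress tensor, and the higher $T_m$ are its time-ordered products. Inequality \eqref{energy} says that a weak field does not greatly increase the energy. The uniformity in $\ell$ expresses the power counting of a renormalisable theory: the metric is dimensionless, and it couples to matter through no constants of negative mass dimension. The factors $\ell^{\pm\alpha}$ leave room for logarithms. In a scale-invariant theory only $\ell=1$ has to be checked.

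Nothing is assumed about the growth of $c$ with $N$. Thus (CPT-3) is a smoothness condition, and the Taylor series need not converge.

\begin{example}\label{egKG}
For $d\geq4$, $m\geq0$ and $\xi\in\RRR$, the Weyl algebras of the equation $(\Box_g-m^2-\xi R)\varphi=0$ form a regular theory. See Appendix \ref{KG}.
\end{example}

\section{Rigidity and CPT Theorems: An Overview}\label{overview}

A smooth function is not determined by its Taylor series, so one might expect a regular theory to contain information that perturbation theory misses. Our first result (section \ref{rigidity}) says that locality forbids this.
\begin{quote}
\textbf{Rigidity Theorem.} A regular theory is determined, on all elementary spacetimes, by its Minkowski theory and $T_1,\ldots,T_{2d+2}$. If $d=4$, it is determined by its Minkowski theory and $T_1$.
\end{quote}
The stress tensor cannot be left out: in Example \ref{egKG}, the Minkowski theory does not depend on $\xi$.

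Now let $\bar M$ be $M$ with the opposite time orientation and the same spacetime orientation, so that the orientation of space is reversed too. The \emph{conjugate theory} $\bar\Aa$ assigns to $M$ the complex conjugate of the algebra $\Aa(\bar M)$. It has the same Minkowski theory as $\Aa$, by (CPT-2). A complex boost shows that it also has the same $T_m$, contact terms included. Rigidity then gives our main result (section \ref{cpt}).
\begin{quote}
\textbf{CPT Theorem.} Every regular theory is naturally isomorphic to its conjugate.
\end{quote}
In four dimensions, $J$ differs from the traditional CPT operator by a rotation. It deserves the letter C because it commutes with every vacuum-preserving internal symmetry $e^{isQ}$, so that $JQJ=-Q$; see \cite{GL} for its action on superselection sectors.

\section{Fragmentation}\label{fragmentation}

This section uses only (R1) and (R2). Let $|h|_m$ be the largest supremum norm of the derivatives $D^rh$ with $r\leq m$, taken as multilinear maps on Euclidean $\RRR^d$.

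Causal factorisation lets us cut a perturbation $h$ into pieces of small support, but the pieces are as strong as $h$ itself. On the other hand, a metric is nearly constant on a small set, and a constant metric is flat. The difficulty is to exploit this, since cutting off a constant perturbation creates curvature. We shall arrange for the cut-offs to cancel.

\begin{thm}[Fragmentation]\label{thm_frag}
Let $Q$ be a compact convex set of symmetric matrices with $0\in Q$ and $\eta+Q\subset\CC$. There is a constant $C\geq1$, depending only on $Q$ and $d$, with the following property. Let $h\in\DD$ take values in $Q$ and be supported in $|x|\leq R$, where $R\geq1$. Let $n\geq2C|h|_1$ be a positive integer. Then there are at most $CR^dn^{d+2}$ tensors $k_i\in\DD$ supported in $|x|\leq Cn$, together with points $z_i$ and signs, such that every response satisfies
\begin{equation}\label{word}
\beta(\eta+h)=\prod_i\beta\big(\eta+k_i(n^2(\,\cdot\,-z_i))\big)^{\pm1}.
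\end{equation}
Moreover
\begin{equation}\label{gain}
|k_i|_1\leq\frac Cn|h|_1,\qquad |k_i|_m\leq\Big(\frac C{n^2}\Big)^m|h|_m+C_{m,n}|h|_{m-1}\quad(m\geq2),
\end{equation}
where $C_{m,n}$ depends only on $m$, $n$, $Q$ and $d$.
\end{thm}

The proof occupies the rest of the section. We need two preliminaries.

\subsection*{Flat patches}
\begin{lemma}\label{patch}
Given $c>0$, there are $c'>c$ and diffeomorphisms $\phi_q$ of $\RRR^d$, depending smoothly on $q\in Q$ and equal to the identity for $|x|\geq c'$, such that $\phi_0=\id$, $\phi_q^*\eta\in\GG$, and $\phi_q^*\eta=\eta+q$ for $|x|\leq c$.
\end{lemma}

Let $\mathsf v$ bound the speed of light on $\eta+Q$. We fix $c\geq8$ so large that there is a smooth function $u$ on $\RRR^{d-1}$ with
$$|\nabla u|<1/\mathsf v,\qquad u=3\ \text{ on }[-1,1]^{d-1},\qquad u=-3\ \text{ for }|\xx|\geq c/4.$$

\subsection*{Slicing}
Fix a smooth $\vartheta\colon\RRR\to[0,1]$, equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$. Given a spacing $\delta>0$, put $\vartheta_i(t)=\vartheta(t/\delta-i)$. Let $g\in\GG$, and let $f_i\in\GG$ ($i\in\ZZZ$) equal $\eta$ for large $|i|$. For $i'\in\{i,i+1\}$ form the convex combination
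$$g_{i,i'}=\vartheta_{i-1}f_i+(\vartheta_{i'}-\vartheta_{i-1})g+(1-\vartheta_{i'})f_{i'}\in\GG.$$
Then, with later factors to the left,
\begin{equation}\label{slice}
\beta(g)=\prod_i\beta(g_{i,i+1})\,\beta(g_{i,i})\inv.
\end{equation}
Indeed, $g_i=\vartheta_ig+(1-\vartheta_i)f_i$ equals $\eta$ for $i\ll0$ and $g$ for $i\gg0$. The tensor $k=g_i-g_{i,i}=\vartheta_{i-1}(g-f_i)$ is supported in $t<i\delta$, and $l=g_{i+1}-g_i=g_{i,i+1}-g_{i,i}$ is supported in $t>i\delta$. So (R2), applied at $g_{i,i}$, gives $\beta(g_{i+1})=\beta(g_{i,i+1})\beta(g_{i,i})\inv\beta(g_i)$.

From now on $\epsilon=1/n$ and $\tau=1/n^2$. Implied constants depend only on $Q$ and $d$.

\subsection*{Step 1: \it Thin slabs}
Apply \eqref{slice} to $\eta+h$, with spacing $\epsilon$ and every $f_i=\eta$. There are $O(Rn)$ non-trivial factors. Each has the form $\beta(\eta+\sigma h)^{\pm1}$, where $\sigma=\sigma(t)$ takes values in $[0,1]$, is supported in some interval $|t-t_0|<2\epsilon$, and has $r$th derivative bounded by $C_r\epsilon^{-r}$. Fix one such factor.

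\subsection*{Step 2: \it Flat slices}
Choose a smooth $\chi\geq0$, supported in $(-1,1)^{d-1}$, whose integer translates sum to $1$. Put $\chi_a(\xx)=\chi(\xx/\epsilon-a)$ for $a\in\ZZZ^{d-1}$, and list the $O((Rn)^{d-1})$ indices with $\chi_ah\neq0$. We pass from $\eta$ to $\eta+\sigma h$ by adding the tensors $n\inv\chi_a\sigma h$ one at a time, running through the list $n$ times. This writes $\beta(\eta+\sigma h)$ as a product of $O(n(Rn)^{d-1})$ factors $\beta(g_-)\inv\beta(g_+)$. During the $(\nu+1)$th run we have $g_\pm=\eta+\rho_\pm\sigma h$, where
$$\rho_-=\frac\nu n+\frac1n\sum_{a'\text{ before }a}\chi_{a'},\qquad\rho_+=\rho_-+\frac1n\chi_a.$$

Consider one of these factors. Put $z=(t_0,\epsilon a)$ and $q=(\nu/n)h(z)\in Q$. For $0\leq s\leq1$ let
$$\psi_s(x)=z+\epsilon\,\phi_{sq}\big((x-z)/\epsilon\big),\qquad F_s=\psi_s^*\eta.$$
Thus $F_0=\eta$, and $F_s=\eta+sq$ for $|x-z|\leq c\epsilon$. Let $\zeta\colon\RRR^d\to[0,1]$ be a fixed bump function, rescaled and translated so that it equals $1$ for $|x-z|\leq c\epsilon/2$ and vanishes for $|x-z|\geq c\epsilon$. Define
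$$\hat g_\pm(x)=F_{\sigma(t)}(x)+\zeta\sigma\,(\rho_\pm h-q).$$
On the support of $\zeta$ this equals $\eta+\sigma((1-\zeta)q+\zeta\rho_\pm h)$, which lies in $\eta+Q$. Hence $\hat g_\pm\in\GG$.

Put $k=g_+-g_-$ and $l=\hat g_--g_-$. Since $\zeta=1$ on $\supp k$, we have $\hat g_+=g_-+k+l$. The tensor $l$ vanishes where $\sigma=0$ and where $\zeta=1$. It is therefore supported in $|t-t_0|\leq2\epsilon$, $|\xx-\epsilon a|\geq c\epsilon/4$. It follows that $t=t_0+\epsilon u(\xx/\epsilon-a)$ is a cut for $g_-$ with $\supp k$ below it and $\supp l$ above it. By (R2),
$$\beta(g_-)\inv\beta(g_+)=\beta(\hat g_-)\inv\beta(\hat g_+).$$
The advantage of $\hat g_\pm$ is that, at each time, it is close to a single flat metric throughout space.

\subsection*{Step 3: \it Weak pieces}
Apply \eqref{slice} to $\hat g=\hat g_\pm$, with spacing $\tau$ and $f_i=F_{\sigma(i\tau)}$. Only $O(n)$ factors are non-trivial. Each is $\beta(f_i+e)^{\pm1}$, where
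\begin{equation}\label{piece}
e=(\vartheta_{i'}-\vartheta_{i-1})(\hat g-f_i)+(1-\vartheta_{i'})(f_{i'}-f_i)
\end{equation}
is supported in $|x-z|\leq c'\epsilon$. With $\psi=\psi_{\sigma(i\tau)}$, define
$$k(y)=\big((\psi\inv)^*e\big)(z+\tau y).$$
This is supported in $|y|\leq c'n$. Provided that $\eta+k\in\GG$, (R1) gives
$$\beta(f_i+e)=\beta\big(\eta+k(n^2(\,\cdot\,-z))\big).$$
The three steps together yield \eqref{word}, with $O(Rn)\cdot O(n(Rn)^{d-1})\cdot O(n)=O(R^dn^{d+2})$ factors.

\subsection*{Step 4: \it Estimates}
Since $\phi_q$ is smooth in $q$ and $\phi_0=\id$,
$$|\partial_s^{r'}D^r(F_s-\eta)|\leq C_{r,r'}\,|q|\,\epsilon^{-r},\qquad|q|\leq|h|_0.$$
On the support of $\vartheta_{i'}-\vartheta_{i-1}$ we have $\sigma(t)-\sigma(i\tau)=O(\tau/\epsilon)=O(1/n)$. So $F_{\sigma(t)}-f_i$ is $O(|h|_0/n)$ there, and $f_{i'}-f_i$ is $O(|h|_0/n)$ everywhere. On the support of $\zeta$,
$$|\rho_\pm h-q|\leq|\rho_\pm-\nu/n|\,|h|+|h-h(z)|=O(|h|_1/n).$$
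The first derivatives of $\hat g$, $f_i$ and $f_{i'}$ are $O(|h|_1/\epsilon)$, and those of the $\vartheta_i$ are $O(1/\tau)$. Hence $|e|+\tau|De|=O(|h|_1/n)$. As $D\psi\inv=O(1)$ and $D^2\psi\inv=O(1/\epsilon)$, the first inequality of \eqref{gain} follows. It gives $|k|_0\leq1/2$, so that $\eta+k\in\GG$, as required.

Finally, \eqref{piece} has the form $e=e_0+\pi h$, with $\pi=(\vartheta_{i'}-\vartheta_{i-1})\zeta\sigma\rho_\pm$. Here $0\leq\pi\leq1$, $|\pi|_m\leq C_{m,n}$ and $|e_0|_m\leq C_{m,n}|q|$. Just one term of $D^mk$ contains $D^mh$, and it is bounded by $\tau^m\sup|D\psi\inv|^{m+2}\,|h|_m$. The other terms, and the lower derivatives of $k$, are bounded by $C_{m,n}|h|_{m-1}$. Enlarging $C$ gives the second inequality of \eqref{gain}, and completes the proof of Theorem \ref{thm_frag}.

\section{The Rigidity Theorem}\label{rigidity}

A deformation argument in the tradition of \cite{FNW,Verch} reduces the comparison of theories to the comparison of responses. (For the uniqueness assertion, compare \cite{Fewster}.)

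\begin{lemma}\label{extend}
Let $\Aa$ and $\Aa'$ satisfy (CPT-1). Let $\theta\colon\Aa(M_\eta)\to\Aa'(M_\eta)$ be an isomorphism that maps each $\Aa(O)$ onto $\Aa'(O)$ and satisfies $\theta\beta(g)=\beta'(g)\theta$ for all $g\in\GG$. Then $\theta$ extends uniquely to a natural isomorphism $\Aa\to\Aa'$.
\end{lemma}

\begin{thm}[Rigidity]\label{thm_rigid}
Let $\Aa$ and $\Aa'$ be regular theories with the same Minkowski theory, and suppose that $T_m=T_m'$ for $m\leq2d+2$. Then $\beta=\beta'$, and the identity map of the Minkowski theory extends uniquely to a natural isomorphism $\Aa\to\Aa'$.
\end{thm}

\begin{proof}
By Lemma \ref{extend}, it is enough to show that $\beta=\beta'$. A response composed with a dilation and a translation of the argument $x$ is again a response. So Theorem \ref{thm_frag} applies at any scale and position, and it can be iterated.

Let $C$ be its constant for $Q=\{q:|q|\leq1/2\}$. For an integer $n\geq2C$ put
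$$\kappa=2C/n,\qquad L=\lceil C^{d+1}n^{2d+2}\rceil.$$
Fix $n$ so large that
\begin{equation}\label{choice}
n^{1/2}\kappa<1,\qquad 2L\,n^{1/2}\kappa^{2d+3}<1.
\end{equation}
Let $\Ss$ be the set of $h\in\DD$ supported in $|x|\leq Cn$ with $|h|_1\leq1/2$. Fragmentation with parameter $n$ takes an element of $\Ss$ to at most $L$ elements of $\Ss$.

An arbitrary $g\in\GG$ can be fragmented once, using the convex hull of the values of $g-\eta$ and a large parameter, into pieces with $|k|_1\leq1/2$. A second fragmentation, with parameter $n$, gives pieces in $\Ss$. By translation covariance, it therefore suffices to prove $\beta(\eta+h_{\ell_0})=\beta'(\eta+h_{\ell_0})$ for $h\in\Ss$ and $\ell_0\leq1$.

Fragment this perturbation repeatedly. The pieces of generation $r$ are translates of tensors $k_{\ell_r}$, with $k\in\Ss$ and $\ell_r=\ell_0n^{-2r}$. Let $a_{m,r}$ be the largest value of $\kappa^{-r}|k|_m$ in that generation. By \eqref{gain},
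$$a_{1,r+1}\leq\tfrac12a_{1,r},\qquad a_{m,r+1}\leq\tfrac12a_{m,r}+\kappa\inv C_{m,n}\,a_{m-1,r}.$$
Induction on $m$ shows that each $a_{m,r}$ is bounded in $r$. So the tensors $\kappa^{-r}k$ of all generations form a bounded set $\BB\subset\DD$.

Let $N=2d+2$ and $p=\max(p_N,p'_N)$. Apply (CPT-3) to both theories, with this $N$ and $\BB$, with $\alpha=1/4$, and with $pL$ as the exponent in \eqref{energy}. By \eqref{choice}, the value $\lambda=\kappa^r$ is admissible at scale $\ell_r$ for all $r\geq r_0$, say. For such $r$, define
$$\delta_r=\max_k\,\min_{|w|=1}\big\|\big(S(k_{\ell_r})-wS'(k_{\ell_r})\big)(1+\ell_rH)^{-p}\big\|,$$
where $k$ runs over generation $r$. The Taylor polynomials in \eqref{taylor} agree, so
\begin{equation}\label{small}
\delta_r=O\big((n^{1/2}\kappa^{2d+3})^r\big).
\end{equation}

We claim that also
\begin{equation}\label{doubling}
\delta_r\leq2L\,\delta_{r+1}.
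\end{equation}
By \eqref{word} and irreducibility, $S(k_{\ell_r})$ is, up to a phase, a product $X_1\cdots X_{L'}$ with $L'\leq L$. Each $X_i$ is a translate of an implementer from generation $r+1$, or the inverse of one. Likewise $S'(k_{\ell_r})$ is $X_1'\cdots X'_{L'}$ up to a phase; give each $X_i'$ the phase that attains the minimum above. Translations commute with $H$. By \eqref{energy} and interpolation (\ref{interpolation}), each $X_i$ increases $\|\cdot\|_{p,\ell_{r+1}}$ by a factor of at most $2^{1/L}$. Now
$$X_1\cdots X_{L'}-X_1'\cdots X_{L'}'=\sum_iX_1'\cdots X_{i-1}'(X_i-X_i')X_{i+1}\cdots X_{L'}.$$
For inverse factors, use $S\inv-S'{}\inv=S'{}\inv(S'-S)S\inv$. Each summand, applied to $\psi$, then has norm at most $2\delta_{r+1}\|\psi\|_{p,\ell_{r+1}}\leq2\delta_{r+1}\|\psi\|_{p,\ell_r}$. This proves \eqref{doubling}.

By \eqref{choice}, \eqref{small} and \eqref{doubling}, we have $\delta_{r_0}\leq(2L)^{r-r_0}\delta_r\to0$. Thus $\beta$ and $\beta'$ agree on every piece of generation $r_0$. By \eqref{word} they agree on $\eta+h_{\ell_0}$.
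\end{proof}

\begin{rem}
The proof also shows that, in a regular theory, every $\beta(g)$ with $g\in\GG$ is implemented by a unitary $S_g$, since it is a product of implemented automorphisms.
\end{rem}

\section{The CPT Theorem}\label{cpt}

\subsection*{The first discrepancy}
Let $\Aa$ and $\Aa'$ be regular theories with the same Minkowski theory. Suppose that $N\geq1$ and that $T_m=T_m'$ for $m<N$. Define
$$v(h_1,\ldots,h_N)=(T_N-T_N')(h_1,\ldots,h_N)\Omega,\qquad v(h)=v(h,\ldots,h).$$
By the kernel theorem, $v$ is an $\HH$-valued tensor distribution on $(\RRR^d)^N$. As in the Epstein--Glaser induction \cite{EG}, it behaves like a local counterterm.

\begin{lemma}\label{first}
\leavevmode
\begin{enumerate}
\item $v$ is Poincar\'e covariant, orthogonal to $\Omega$, and supported on the diagonal $x_1=\cdots=x_N$.
\item If $\supp h\subset W$, then $J\Delta^{1/2}v(h)=-v(h)$.
\item If $v=0$, then $T_N=T_N'$.
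\item $v$ vanishes if one argument is a Lie derivative $\mathcal L_\xi\eta$, with $\xi$ compactly supported.
\item For all $h\in\DD$ and $\alpha>0$, $\|v(h_\ell)\|=O(\ell^{-\alpha})$ as $\ell\to0$.
\end{enumerate}
\end{lemma}

Complexification enters through the identity $b_{i\pi}=j$, as it does in \cite{BW}.

\begin{lemma}\label{boost}
If $\supp h\subset W$, then $\Delta^{1/2}v(h)=v(j_*h)$.
\end{lemma}

\subsection*{Invariance}
The reflection $j$ preserves $\GG$, and it is an isomorphism of spacetimes $\overline{M_g}\to M_{j_*g}$.

\begin{thm}[CPT in Curved Spacetime]\label{thm_cpt}
Let $\Aa$ be regular. There is a unique family of anti-linear $*$-isomorphisms
$$\Theta_M\colon\Aa(M)\to\Aa(\bar M),$$
one for each elementary spacetime, that commutes with all morphisms and satisfies $\Aa(j)\circ\Theta_{M_\eta}=\Ad J$. Moreover $\Theta_{\bar M}\Theta_M=\id$, and
\begin{equation}\label{cptS}
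\beta(g)=\Ad J\circ\beta(j_*g)\inv\circ\Ad J\qquad\text{for all }g\in\GG.
\end{equation}
\end{thm}

\begin{proof}
Let $\Aa'=\bar\Aa$, and represent $\Aa'(M_\eta)$ on $\HH$ by $A\mapsto J\Aa(j)(A)J$. By (CPT-2), $\Aa'$ has the same Minkowski theory as $\Aa$. Since $j$ exchanges the half-spaces $\pm t>T$, the response $\beta'(g)$ is the right-hand side of \eqref{cptS}. In particular
\begin{equation}\label{Sprime}
S'(h)=JS(j_*h)\inv J,\qquad S(h)=JS'(j_*h)\inv J.
\end{equation}
As $J$ commutes with $H$, the theory $\Aa'$ is regular.

We show by induction that $T_N=T_N'$ for all $N$. Assume this below order $N$, and form $v$. By \eqref{Sprime},
$$S'(\lambda h)\inv S(\lambda h)\Omega=J\,S(\lambda j_*h)S'(\lambda j_*h)\inv\Omega.$$
The left-hand side is $\Omega+\lambda^Nv(h)+o(\lambda^N)$, and the right-hand side is $\Omega+\lambda^NJv(j_*h)+o(\lambda^N)$; see \eqref{leading}. Hence $v(h)=Jv(j_*h)$. If $\supp h\subset W$, Lemmas \ref{boost} and \ref{first}(2) now give
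$$v(h)=J\Delta^{1/2}v(h)=-v(h).$$
Every $h$ can be translated into $W$. So $v=0$, and $T_N=T_N'$ by Lemma \ref{first}(3).

Theorem \ref{thm_rigid} gives \eqref{cptS} and a unique natural isomorphism $\Theta\colon\Aa\to\bar\Aa$ with the required Minkowski component. Finally, $\Theta_{\bar M}\Theta_M$ is a natural automorphism of $\Aa$. By naturality under $j$, its Minkowski component is $(\Ad J)^2=\id$. It is therefore the identity, by the uniqueness in Lemma \ref{extend}.
\end{proof}

\begin{example}
In terms of scattering operators, \eqref{cptS} says that
$$|\ip\psi{S_g\varphi}|=|\ip{J\varphi}{S_{j_*g}J\psi}|.$$
For instance, the probability that $g$ creates the state $\psi$ from the vacuum equals the probability that the reflected field annihilates the CPT conjugate of $\psi$. This holds however strong the field.
\end{example}

\begin{rem}
Suppose that $\Aa$ is defined on all globally hyperbolic spacetimes, and that $M$ has any topology. Applied to the regions $O\subset M$, the theorem gives maps $\Theta_O$ compatible with inclusions. Thus the nets of local algebras on $M$ and $\bar M$ are anti-linearly isomorphic, and so are the universal $C^*$-algebras that they generate. We make no claim about additional observables or relations of a topological nature.
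\end{rem}

\section{Four Dimensions: The Stress Tensor Suffices}\label{four}

In a Lagrangian theory, a term that changes the response but not the stress tensor should be at least quadratic in the curvature. In four dimensions, power counting allows such a term only a constant coefficient, and then it changes only the phase of $S$. We now prove the corresponding statement without a Lagrangian.

A \emph{boost} here is any one-parameter group conjugate to $b_s$ in the Lorentz group. A tensor has \emph{weight} $w$ if some boost multiplies it by $e^{ws}$. The next lemma is a non-conformal version of the familiar unitarity bounds on dimensions \cite{Mack}. Covariant distributions are defined in \ref{distributions}, and $P$ is the energy-momentum.

\begin{lemma}\label{bound}
Let $d=4$. For each non-zero null vector $n$, the operator $n\cdot P$ is injective on $\Omega^\perp$. Furthermore, let $u$ be a covariant distribution orthogonal to $\Omega$, and suppose that $\|u(f_\ell\,e)\|=O(\ell^{r-\alpha})$ for all test functions $f$, all tensors $e$ and all $\alpha>0$. If $e$ has weight $w$ and $r+|w|>3$, then $u(fe)=0$ for all $f$.
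\end{lemma}

\begin{thm}[Rigidity in Four Dimensions]\label{thm_four}
For $d=4$, two regular theories with the same Minkowski theory and the same stress tensor $T_1$ are naturally isomorphic.
\end{thm}

\begin{proof}
By Theorem \ref{thm_rigid}, Lemma \ref{first}(3) and induction, it suffices to show that $v=0$ whenever $N\geq2$. Since $v$ is supported on the diagonal, only one of its arguments needs compact support. For a homogeneous polynomial $\pi$ of degree $r$ in the variables $y_i=x_i-x_1$ ($i\geq2$), and constant symmetric tensors $\varepsilon_i$, put
$$u_r(f\,\pi\otimes\varepsilon_1\otimes\cdots\otimes\varepsilon_N)=v\big(f(x_1)\,\pi(y)\,\varepsilon_1\otimes\cdots\otimes\varepsilon_N\big).$$
These covariant distributions determine $v$. By Lemma \ref{first}(5) and polarisation, $u_r$ satisfies the hypothesis of Lemma \ref{bound}. Since boosts are diagonalisable, $u_r=0$ for $r\geq4$.

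A symmetric tensor field with affine components has the form $\mathcal L_\xi\eta$. So, by Lemma \ref{first}(4), a monomial $\pi$ contributes only if it has degree at least $2$ in each $y_i$. This leaves only $N=2$ and $r\in\{2,3\}$.

Let $E$ be the space of rank-seven tensors on which $u_3$ is defined, and $E_0$ the invariant subspace on which it vanishes. By Lemma \ref{bound}, $E_0$ contains every tensor of non-zero weight. So all boosts, and hence the whole Lorentz algebra, act trivially on $E/E_0$. The proper complex Lorentz group is connected, so it acts trivially on the complexification of $E/E_0$. But it contains $-1$, which acts as $(-1)^7$. Therefore $u_3=0$.

It follows that, for a real covector $k$,
$$\Phi(f;k;\varepsilon_1,\varepsilon_2)=v(fe^{-k\cdot x}\varepsilon_1,\,e^{k\cdot x}\varepsilon_2)=\tfrac12\,v\big(f(x_1)(k\cdot y_2)^2\varepsilon_1\otimes\varepsilon_2\big)$$
is a quadratic form in $k$ that determines $v$. It is symmetric in $\varepsilon_1,\varepsilon_2$, because $v$ is symmetric and replacing $f(x_1)$ by $f(x_2)$ changes the test function only at third order in $y_2$. Write $\odot$ for the symmetric product. Apply Lemma \ref{first}(4) in the first argument, with $\xi=fe^{-k\cdot x}a$ for a constant covector $a$. The terms of degrees $3$ and $2$ in $k$ give
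\begin{equation}\label{ward}
\Phi(f;k;k\odot a,\varepsilon_2)=0,\qquad\sum_\mu\Phi(\partial_\mu f;k;dx^\mu\odot a,\varepsilon_2)=0.
\end{equation}

Now let $k=n$ be null, and choose a boost for which $n$ has weight $1$. The weights on $n^\perp$ are $0$ and $1$. If $a_1,\ldots,a_4\in n^\perp$, the tensor $n\otimes n\otimes(a_1\odot a_2)\otimes(a_3\odot a_4)$ is a sum of tensors of weight at least $2$. By Lemma \ref{bound},
\begin{equation}\label{transverse}
\Phi(f;n;a_1\odot a_2,a_3\odot a_4)=0\qquad(a_i\in n^\perp).
\end{equation}
For an arbitrary covector $a$,
$$a\,(n\cdot\partial)=(n\cdot a)\sum_\mu dx^\mu\partial_\mu+\sum_\mu\big(n^\mu a-(n\cdot a)dx^\mu\big)\partial_\mu,$$
and the coefficients in the last sum lie in $n^\perp$. Use this for each of four arbitrary covectors $a_i$, with the derivatives acting on $f$. By \eqref{ward}, symmetry and \eqref{transverse}, we get $\Phi((n\cdot\partial)^4f;n;\varepsilon_1,\varepsilon_2)=0$ for all $\varepsilon_1,\varepsilon_2$. As $n\cdot P$ is injective on $\Omega^\perp$, this means that $\Phi(f;n;\varepsilon_1,\varepsilon_2)=0$.

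A quadratic form that vanishes on the light cone is a multiple of $k\cdot k$. So $\Phi=(k\cdot k)\,\Psi(f;\varepsilon_1,\varepsilon_2)$. By \eqref{ward}, $\Psi(f;k\odot a,\varepsilon_2)=0$ for non-null $k$. These tensors $k\odot a$ span all symmetric tensors, so $\Psi=0$ and $v=0$.
\end{proof}

\section{No CPT Theorem Without Short-Distance Regularity}\label{counter}

An invariant polynomial in tensors cannot distinguish future from past \cite{Greaves,GT}, but an invariant smooth function can. This shows that smoothness at each fixed scale is not enough for Theorem \ref{thm_cpt}.

\begin{example}
Let $d\geq4$. Let $\chi\colon\RRR\to\RRR$ be smooth, zero on $(-\infty,1]$ and positive elsewhere. On any spacetime $M$, with scalar curvature $R$, put $V_M=\chi(-\nabla R\cdot\nabla R)$ where $\nabla R$ is timelike and future-directed, and $V_M=0$ elsewhere. This is a smooth function. The Weyl algebras of
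$$(\Box_g-m^2-V_M)\varphi=0$$
form a theory satisfying (CPT-1) and (CPT-2). For the metric $\eta+\lambda h_\ell$ we have $\nabla R=O(\lambda\ell^{-3})$, so $V$ vanishes when $|\lambda|\leq\ell^3/c$. In that range \eqref{energy} and \eqref{taylor} hold, with the same $T_m^\pm$ as for the free field.

Now let $M$ have metric $-dt^2+a(t)^2d\xx^2$, with $a=1+\epsilon^3b(t/\epsilon)$ and $b\in C_c^\infty(\RRR)$. Then $\dot R=2(d-1)b'''(t/\epsilon)+O(\epsilon^3)$. Choose $b$ and $\epsilon$ so that $\max\dot R>1>-\min\dot R$. Exactly one of $V_M$ and $V_{\bar M}$ then vanishes identically.

Suppose that the maps $\Theta$ of Theorem \ref{thm_cpt} existed. In the flat past and flat future of $M$, the map $\Theta_M$ would send $e^{i\varphi(f)}$ to $e^{-i\varphi(f)}$. The equations on $M$ and $\bar M$ would therefore have the same classical scattering map. But the WKB phase shifts of their modes of momentum $\pp$ differ by
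$$\frac1{2|\pp|}\int a\,(V_M-V_{\bar M})\,dt+O(|\pp|^{-2}),$$
and the integral is not zero.
\end{example}

\section{Conclusions}\label{conclusion}

We have derived CPT invariance in curved spacetime from three premisses:
\begin{enumerate}
\item The theory is locally covariant and obeys the time-slice axiom.
\item On Minkowski space it obeys the CPT theorem, in its Bisognano--Wichmann form.
\item Its scattering operator in a weak gravitational field is smooth and controls the energy, uniformly at short distances up to sub-polynomial factors.
\end{enumerate}
The first two do not suffice, even if smoothness at each fixed scale is added. With the third, the conclusion is exact and holds for the algebra of every elementary spacetime, and so for the net of local algebras on every globally hyperbolic spacetime.

The complex Lorentz group does the same work here as in flat space, and it does it only in flat space. What carries the result to curved spacetime is causal factorisation, which takes over the role played by analyticity in earlier treatments. It remains to establish the third premiss in constructed interacting models, and to treat observables that detect the topology of spacetime.

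\appendix

\section{Mathematical Background}\label{maths}

\subsection{Cauchy surfaces}\label{cauchy}
We use two theorems of Bernal and S\'anchez \cite[Theorems 1.1 and 1.2]{BS}. In a globally hyperbolic spacetime, every compact, acausal, spacelike hypersurface with boundary lies in a smooth spacelike Cauchy surface. And every smooth spacelike Cauchy surface is the zero set of a smooth function with past-directed timelike gradient. The zero set of a convex combination of two such functions is again a smooth spacelike Cauchy surface, since the combination increases strictly and changes sign along every inextendible causal curve.

\subsection{Modular theory}\label{modular}
The closure of $A\Omega\mapsto A^*\Omega$, for $A\in\RR$, is $J\Delta^{1/2}$, and $J\RR J=\RR'$. Suppose that $s\mapsto U(b_s)\psi$ extends to a bounded, weakly continuous function on $0\leq\operatorname{Im}s\leq\pi$ that is holomorphic inside. Then $\psi$ lies in the domain of $\Delta^{1/2}$, and $\Delta^{1/2}\psi$ is the value at $i\pi$.

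\subsection{Interpolation}\label{interpolation}
If $X$ is unitary, $A\geq1$ is self-adjoint and $\|A^LXA^{-L}\|\leq2$, then $\|AXA\inv\|\leq2^{1/L}$. This is the Heinz inequality.

\subsection{Covariant distributions}\label{distributions}
Let $E$ be a finite-dimensional tensor representation of the Lorentz group. A \emph{covariant distribution} is a continuous linear map $u\colon C_c^\infty(\RRR^d,E)\to\HH$ with $U(\gamma)u(f)=u(\gamma_*f)$. For scalar $f$, write $\hat f(P)=\int f(x)U(x)\,dx$. Translation covariance gives $\hat f_0(P)u(fe)=\hat f(P)u(f_0e)$. Let $X$ be a bounded Borel set of momenta, with spectral projection $\Pi_X$. Choosing $\hat f_0$ non-zero on the closure of $X$, we obtain a vector $u(X,e)\in\Pi_X\HH$, linear in $e$, such that
\begin{equation}\label{spectral}
\Pi_Xu(fe)=\hat f(P)\,u(X,e),\qquad U(\Lambda)u(X,e)=u(\Lambda X,\Lambda e)
\end{equation}
for all $f$ and all proper orthochronous Lorentz transformations $\Lambda$.

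\section{The Klein--Gordon Field}\label{KG}

We justify Example \ref{egKG}. Conditions (CPT-1) and (CPT-2) are standard \cite{BFV,BW}, and so is the existence of the scattering operator \cite{Wald,Dimock}. What must be checked is uniformity. A dilation turns the data $(m,\lambda h_\ell,\ell H)$ into $(\ell m,\lambda h,H)$. So we take $\ell=1$, and prove estimates that are uniform in the mass $\mu\in[0,m]$, in $h\in\BB$ and in small $\lambda$.

\subsection{Classical estimates}
Let $K_\lambda=|g|^{1/2}(\Box_g-\mu^2-\xi R)$, for $g=\eta+\lambda h$. Given a free solution $\varphi$, let $\varphi_\lambda$ solve $K_\lambda\varphi_\lambda=0$ and equal $\varphi$ at early times. Let $s_\lambda\varphi$ be the free solution that equals $\varphi_\lambda$ at late times. Consider the quadratic forms
$$F=\int\varphi_\lambda\,(\partial_\lambda K_\lambda)\,\varphi_\lambda\,dx,\qquad G=\int\varphi_\lambda\,[\partial_t,K_\lambda]\,\varphi_\lambda\,dx.$$
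By Green's formula, and up to constant factors that we absorb, $F$ is the Hamiltonian of $s_\lambda\inv\partial_\lambda s_\lambda$, and $G$ is the energy of $s_\lambda\varphi$ minus that of $\varphi$. Both integrands contain a second-order operator with compactly supported coefficients. For $G$ these coefficients are $O(\lambda)$.

Put $\omega=(\pp^2+\mu^2)^{1/2}$. The Wick quantisation of either form can be written
$$d\Gamma(\omega^{1/2}b\,\omega^{1/2})+\Big(\iint(\omega\omega')^{1/2}b'(\pp,\pp')\,a(\pp)a(\pp')\,d\pp\,d\pp'+\text{adjoint}\Big).$$
For all $r,k\geq0$ we claim that
\begin{equation}\label{kernels}
\begin{gathered}
\|(1+\omega)^r\,\partial_\lambda^kb\,(1+\omega)^{-r-k}\|\leq C_{r,k},\\
|\partial_\lambda^kb'(\pp,\pp')|\leq C_{r,k}\,(\omega\omega')\inv(1+\omega+\omega')^{-r}.
\end{gathered}
\end{equation}

Since $d\geq4$, the function $|\pp|\inv$ is locally square integrable. So for $u$ in the Sobolev space $H^r$, with $r$ any real number, the solution $\varphi=\omega\inv e^{-i\omega t}u$ has Cauchy data bounded in $H^{r+1}_{\rm loc}\times H^r_{\rm loc}$, uniformly in $\mu$. Energy estimates then bound $\partial_\lambda^k\varphi_\lambda$ in $H_{\rm loc}^{r+1-k}$. The operator $b$ is the sesquilinear form evaluated on such solutions, and the first claim follows by Sobolev duality.

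Up to a constant, $\omega\omega'b'$ is the bilinear form evaluated on two plane waves $e^{-i\omega t+i\pp\cdot\xx}$. For $|\pp|\leq1$ the perturbed waves are bounded in $C^\infty_{\rm loc}$. For $|\pp|\geq1$ and small $\lambda$, there are no caustics near $\supp h$. Geometrical optics then gives $\varphi_\lambda=e^{i\Psi}A+O(|\pp|^{-\infty})$ there, with all derivatives in $x$ and $\lambda$. Here $A$ is a symbol of order zero, and $\Psi$ is homogeneous of degree one with $\partial_t\Psi\leq-|\pp|/2$. The two phases add, so integration by parts in $t$ proves the second claim.

\subsection{Fock space estimates}
Every particle that is created or annihilated carries a factor $\omega^{1/2}$. Sums over particles are therefore controlled by $H$, and the number operator is not needed. Explicitly, for $Y=\omega^{1/2}b\,\omega^{1/2}$, with subscripts labelling particles,
$$\|d\Gamma(Y)\psi\|^2=\sum_i\|Y_i\psi\|^2+\sum_{i\neq i'}\ip{b_i(\omega_i\omega_{i'})^{1/2}\psi}{b_{i'}(\omega_i\omega_{i'})^{1/2}\psi}\leq C\|\psi\|_{1,1}^2.$$
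The pair annihilation term is bounded by $\|b'\|_{L^2}\|H\psi\|$, and the commutation relations bound its adjoint by $C\|\psi\|_{1,1}$. Moving powers of $H$ through these terms multiplies the kernels by powers of $\omega$, which \eqref{kernels} controls. So the quantised forms satisfy
\begin{equation}\label{fock}
\|\partial_\lambda^k\hat F\psi\|_{p,1}\leq C_{p,k}\|\psi\|_{p+k+1,1},\qquad\|\hat G\psi\|_{p,1}\leq C_p|\lambda|\,\|\psi\|_{p+1,1}.
\end{equation}

Green's formula expresses the kernel of the anti-linear part of $s_\lambda$ as $(\omega\omega')^{-1/2}$ times a pairing, through $K_\lambda-K_0$, of a free and a perturbed plane wave. As above, this pairing is rapidly decreasing, smooth in $\lambda$, and $O(\lambda)$. Hence $S=S(\lambda h)$ exists \cite{Shale}, and $S\Omega$ is a squeezed vector, smooth in $\lambda$, with mean energy $e_\lambda=O(\lambda^2)$. By irreducibility $S\inv HS=H+\hat G+e_\lambda$. Expanding $(1+H+\hat G+e_\lambda)^p$ and using \eqref{fock} gives \eqref{energy} for $S$.

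Finally, differentiate $S$ on the vectors obtained by applying field polynomials to $\Omega$; these form a core for every power of $H$. Comparing commutators with the field shows that $\partial_\lambda\tilde S=i\tilde S\hat F$, where $\tilde S$ is $S$ times a suitable phase. So every derivative of $\tilde S$ is $\tilde S$ times a polynomial in the $\partial_\lambda^k\hat F$, and is bounded relative to a power of $1+H$. The same holds for $S=\tilde S\,|\ip\Omega{\tilde S\Omega}|/\ip\Omega{\tilde S\Omega}$. At $\lambda=0$ the derivatives are continuous homogeneous polynomials in $h$, and Taylor's formula gives \eqref{taylor}. The estimates for $S\inv$ follow by time reflection.

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma \ref{rce}}
A diffeomorphism $\phi$ as in (R1) is an isomorphism $M_{\phi^*g}\to M_g$ that is the identity at early and late times. This gives (R1).

For (R2), the four metrics agree near the cut $t=u(\xx)$, and small time translates of it are cuts for all of them. A future-directed causal curve can cross a cut only upwards, and an inextendible one must cross it. So, for small $\delta$, the sets $t<u+\delta$ and $t>u-\delta$ and their intersection $O$ are regions containing a Cauchy surface, for each metric. We can thus write $\beta=E^+E^-$, where $E^-$ is the evolution from early times to $\Aa(O)$ and $E^+$ is the evolution from $\Aa(O)$ to late times. The map $E^-$ does not depend on $l$, and $E^+$ does not depend on $k$. Hence
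$$\beta(g+l)\beta(g)\inv\beta(g+k)=E_l^+E_0^-\,(E_0^+E_0^-)\inv\,E_0^+E_k^-=E_l^+E_k^-=\beta(g+k+l).$$

Lastly, the causal past and future of $\supp(g-\eta)$ are the same for $g$ as for $\eta$. Their complements are common regions that contain the half-spaces $t>T$ and $t<-T$ respectively, so they too can be used to define $\iota_g^\pm$. They are covariantly defined, and both contain every region spacelike to the support.

\subsection{Proof of Lemma \ref{patch}}
Gram--Schmidt orthonormalisation, starting with the spatial basis vectors, gives invertible matrices $A(q)$, smooth in $q$, with $A(0)=1$ and $A(q)^T\eta A(q)=\eta+q$. Given $\delta>0$, choose a compactly supported smooth $\varrho\colon\RRR^d\to[0,1]$, equal to $1$ near $|x|\leq c$, with $|x||\nabla\varrho|\leq\delta$. (A slowly varying function of $\log|x|$ will do.) Put $\phi_q(x)=A(\varrho(x)q)\,x$. Then $D\phi_q=A(\varrho q)+O(\delta)$, uniformly. For small $\delta$ this is invertible and $\phi_q^*\eta$ takes values in $\CC$. A local diffeomorphism of $\RRR^d$ that is the identity outside a compact set is proper, hence a covering, hence a diffeomorphism.

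\subsection{Proof of Lemma \ref{extend}}
\subsubsection*{Step 1.}
For $g\in\GG$, the hypothesis says that
$$\theta_g:=\iota_g'^{\,-}\,\theta\,(\iota_g^-)\inv=\iota_g'^{\,+}\,\theta\,(\iota_g^+)\inv.$$
These isomorphisms $\Aa(M_g)\to\Aa'(M_g)$ commute with the compactly supported diffeomorphisms $M_{\phi^*g}\to M_g$. Suppose that two metrics agree on a slab $|t|<\delta$, and identify their algebras through the slab. Then they have the same $\theta_g$. Indeed, the first formula lets us change the metric above the slab, and the second lets us change it below.

\subsubsection*{Step 2.}
A \emph{disc} is a smoothly embedded closed $(d-1)$-ball $B$ in a smooth spacelike Cauchy surface. Write $\Aa(B)$ for the algebra of the domain of dependence $D(B^\circ)$ of its interior. By (CPT-1), $\Aa(B)$ is canonically determined by any neighbourhood of $B$, and it is generated by the algebras of discs $B_1\subset B^\circ$.

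Let $B$ lie in the surface $t=0$ of $M_g$. We claim that $\theta_g$ maps $\Aa(B)$ onto $\Aa'(B)$, and that this restriction depends only on $g$ near $B$. Take discs $B_1\subset B_2^\circ$ and $B_2\subset B^\circ$. By Step 1 we may replace $g$ by $\eta+\sigma(t/\epsilon)(g-\eta)$, where $\sigma\colon\RRR\to[0,1]$ equals $1$ near $0$ and is supported in $(-1,1)$. The speed of light is bounded independently of $\epsilon$. Consider the regions
$$O=D(\{-2\epsilon\}\times B_2^\circ)\cap\{-3\epsilon<t<-\epsilon\},\qquad O_1=D(B^\circ)\cap\{|t|<3\epsilon\}.$$
For small $\epsilon$ we have $O\subset O_1$ and $B_1\subset D(\{-2\epsilon\}\times B_2^\circ)$. Therefore
$$\Aa(B_1)\subset\Aa(O)\subset\Aa(O_1)=\Aa(B),$$
and likewise for $\Aa'$. Now $O$ lies in the flat past, where $\theta_g$ is just $\theta\colon\Aa(O)\to\Aa'(O)$. So $\theta_g$ maps $\Aa(B_1)$ into $\Aa'(B)$, by a map that is computed inside $O_1$. For small $\epsilon$, $O_1$ depends only on $g$ near $B$. The same argument applies to $\theta_g\inv$, and the claim follows.

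\subsubsection*{Step 3.}
Let $B$ be a disc in any elementary spacetime. An orientation-preserving embedding of a slightly larger disc in $\RRR^{d-1}$ defines Gaussian normal coordinates near $B$, with $t$ increasing to the future. In such a chart the metric takes values in $\CC$. By convexity, it agrees near $B$ with some $g\in\GG$. Step 2 gives an isomorphism $\theta_B\colon\Aa(B)\to\Aa'(B)$ that is independent of the choice of $g$.

It is also independent of the chart. Two sufficiently close charts differ, near $B$, by a diffeomorphism $\phi$ of $\RRR^d$ that is supported in a fixed compact set and is $C^1$-close to the identity. Then $\phi_*g\in\GG$ serves for the second chart, and by Step 1 the two results agree. Since any two orientation-preserving embeddings of a ball in $\RRR^{d-1}$ are isotopic, all charts give the same result. In particular $\theta_B$ restricts to $\theta_{B_1}$ when $B_1\subset B$.

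\subsubsection*{Step 4.}
Let $\Sigma$ be a smooth spacelike Cauchy surface of an elementary spacetime $M$. Exhausting it by discs, we obtain an isomorphism $\theta_\Sigma\colon\Aa(M)\to\Aa'(M)$. By \ref{cauchy}, any two such surfaces are joined by a smooth family $\Sigma_s$. Let $A\in\Aa(O)$, with $O$ relatively compact. We show that $\theta_{\Sigma_s}(A)$ is locally constant in $s$.

Choose discs $B_1\subset B^\circ$ in $\Sigma_s$ such that $D(B_1^\circ)$ contains the closure of $O$. A chart for $B$ identifies a thin region $O_1$, with Cauchy surface $B^\circ$, with a region of some $M_g$. For $s'$ near $s$, there is a disc $B'\subset\Sigma_{s'}\cap O_1$ close to $B_1$, with $O\subset D(B'^\circ)$, and it has a chart close to the given one. As in Step 3, the two charts differ near $B'$ by a diffeomorphism close to the identity. So $\theta_B$ and $\theta_{B'}$ are both restrictions of $\theta_g$, and they agree on $A$. Thus $\theta_M=\theta_\Sigma$ does not depend on $\Sigma$.

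\subsubsection*{Step 5.}
A morphism $M_1\to M_2$ takes a disc to a compact spacelike hypersurface with boundary, which is acausal by causal convexity. By \ref{cauchy} the image is a disc of $M_2$. Charts for the discs in its interior are carried to charts, so the $\theta_M$ are natural. The component on $M_\eta$ is $\theta$. Conversely, any natural extension of $\theta$ must equal $\theta_g$ on $M_g$, hence $\theta_B$ on each disc, hence $\theta_M$ on $M$.

\subsection{Proof of Lemma \ref{first}}
Put $Z=T_N-T_N'$ and $p=\max(p_N,p_N')$. By \eqref{taylor}, $Z(h)$ is bounded relative to $\|\cdot\|_{p,1}$, and $S(\lambda h)^{\pm1}\to1$ strongly as $\lambda\to0$. By \eqref{energy} with exponent $2p$ and the Cauchy--Schwarz inequality, $S(\lambda h)^{\pm1}\Omega\to\Omega$ even in $\|\cdot\|_{p,1}$. The same is true of $S'$. Whenever $\psi_\lambda\to\psi$ in that norm, \eqref{taylor} gives
\begin{equation}\label{leading}
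\big(S(\lambda h)-S'(\lambda h)\big)\psi_\lambda=\lambda^NZ(h)\psi+o(\lambda^N).
\end{equation}
The covariance of $v$ follows from Lemma \ref{rce} and our choice of phases.

Let $\supp h\subset W$, and put $D_\lambda=S'(\lambda h)\inv S(\lambda h)$. By Lemma \ref{rce}, this commutes with $\Aa(jW)''=J\RR J=\RR'$, so $D_\lambda\in\RR$. By \eqref{leading} and the identity $D_\lambda^*-1=-D_\lambda^*(D_\lambda-1)$,
$$\lambda^{-N}(D_\lambda-1)\Omega\to v(h),\qquad\lambda^{-N}(D_\lambda^*-1)\Omega\to-v(h).$$
Since $J\Delta^{1/2}$ is closed, this proves (2). For $A\in\RR'$ and $\psi\in\HH^\infty$, it also gives
$$\ip{A\Omega}{Z(h)\psi}=\lim_{\lambda\to0}\lambda^{-N}\ip{A(D_\lambda^*-1)\Omega}\psi=-\ip{Av(h)}\psi.$$
As $\RR'\Omega$ is dense and any $h$ can be translated into $W$, (3) follows. Taking $A=1$ and $\psi=\Omega$ shows that $\ip\Omega{v(h)}$ is imaginary. By our choice of phases it is also real. So $v$ is orthogonal to $\Omega$.

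Next, let a cut for $\eta$ have $\supp k$ below it and $\supp l$ above it. Put $X=S(\lambda l)S(\lambda k)\Omega$, and define $X'$ in the same way from $S'$. By \eqref{leading},
$$X-X'=\lambda^N\big(v(k)+v(l)\big)+o(\lambda^N),$$
so $\ip\Omega X-\ip\Omega{X'}=o(\lambda^N)$. By (R2), $S(\lambda k+\lambda l)\Omega=X\,|\ip\Omega X|/\ip\Omega X$, and similarly for $S'$. Hence $v(k+l)=v(k)+v(l)$. By polarisation, $v(h_1,\ldots,h_N)=0$ if some $h_i$ are supported below the cut and the others above it, both kinds being present. Any points that are not all equal can be divided in this way: use a horizontal cut if their times differ, and a slightly perturbed one if not. This proves (1).

For (4), let $\phi_\lambda$ be the flow of $\xi$. Then $\phi_\lambda^*(\eta+\lambda h)=\eta+\lambda h^\lambda$, where $h^\lambda\to h+\mathcal L_\xi\eta$ in $\DD$. By (R1), $S(\lambda h^\lambda)=S(\lambda h)$, and likewise for $S'$. Since \eqref{taylor} is uniform on bounded sets, $v(h+\mathcal L_\xi\eta)=v(h)$. Now polarise.

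For (5), note that by \eqref{taylor} the polynomial $\sum_{m\leq N}\lambda^mT_m(h_\ell)\Omega$ has norm at most $2$ for $|\lambda|\leq\ell^\alpha/c$. Its top coefficient is therefore $O(\ell^{-N\alpha})$. The same holds for $T_N'$, and $\alpha$ is arbitrary.

\subsection{Proof of Lemma \ref{boost}}
Being translation covariant and supported on the diagonal, $v$ has finite order. So $v(h)=u(f)$, where $u$ is a covariant distribution and $f(x)$ lists finitely many Taylor coefficients of $h(x)\otimes h(x+y_2)\otimes\cdots\otimes h(x+y_N)$ at $y=0$. We have $\supp f\subset W$, and $v(j_*h)=u(j_*f)$.

Let $\psi\in\Pi_X\HH$, with $X$ bounded. By \eqref{spectral},
$$\ip\psi{U(b_s)u(f)}=\int\big\langle\psi,\,U(b_sx)\,u(X,b_sf(x))\big\rangle\,dx,$$
and the right-hand side is an entire function of $s$. If $0\leq\operatorname{Im}s\leq\pi$ and $x\in W$, then $\operatorname{Im}b_sx$ lies in the closed forward cone. By positivity of the energy, the function therefore grows at most exponentially on this strip. Since $b_{s+i\pi}=b_sj$, on points and on tensors, its values on the upper edge are $\ip\psi{U(b_s)u(j_*f)}$. By the Phragm\'en--Lindel\"of principle, it is bounded on the strip by $\|\psi\|\max(\|u(f)\|,\|u(j_*f)\|)$. Such $\psi$ are dense, so \ref{modular} gives $\Delta^{1/2}u(f)=u(j_*f)$.

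\subsection{Proof of Lemma \ref{bound}}
The kernel of $n\cdot P$ in $\Omega^\perp$ is the spectral subspace of an open null ray. A vector in it is orthogonal to its image under any rotation that moves the ray. Such rotations come arbitrarily close to the identity, so the vector is zero.

Choose $f$ with $\hat f\neq0$ on the closed unit ball. The transform of $f_\ell$ is $\ell^4\hat f(\ell p)$. Taking $\ell=1/\rho$ in the hypothesis, and using \eqref{spectral}, we get
\begin{equation}\label{upper}
\big\|u(\{|p|\leq\rho\},e')\big\|^2=O(\rho^{8-2r+2\alpha})\qquad(\rho\to\infty)
\end{equation}
for each tensor $e'$.

Let $e$ have weight $w$. Reversing the boost if necessary, we have Lorentz transformations $\Lambda_\rho$ with eigenvalues $\rho,\rho\inv,1,1$ and fixed eigenspaces, such that $\Lambda_\rho e=\rho^{-|w|}e$. The expanding component of $p$ has the form $n\cdot p$, with $n$ null. Suppose that $u(fe)\neq0$ for some $f$. By the first paragraph, there is a compact set $X$ in the closed forward cone, on which $n\cdot p\neq0$, with $u(X,e)\neq0$. By \eqref{spectral},
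$$\|u(\Lambda_\rho X,e)\|=\rho^{|w|}\|u(X,e)\|.$$
The set $\Lambda_\rho X$ lies within a bounded distance of a fixed null ray, at a distance comparable to $\rho$ from the origin. So there are rotations $R_i$, at least a constant times $\rho^2$ in number, for which the sets $R_i\Lambda_\rho X$ are disjoint. The vectors $u(R_i\Lambda_\rho X,R_ie)$ all have the norm just displayed. Expand each $R_ie$ in a fixed basis, sum the squared norms, and compare with \eqref{upper}. This gives $\rho^{2+2|w|}=O(\rho^{8-2r+2\alpha})$ for every $\alpha>0$, so $r+|w|\leq3$.

\begin{thebibliography}{99}

\bibitem{BS} A.~N. Bernal and M. S\'anchez, Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions, \emph{Lett. Math. Phys.} \textbf{77} (2006), 183--197.

\bibitem{BW} J.~J. Bisognano and E.~H. Wichmann, On the duality condition for a Hermitian scalar field, \emph{J. Math. Phys.} \textbf{16} (1975), 985--1007; On the duality condition for quantum fields, \emph{J. Math. Phys.} \textbf{17} (1976), 303--321.

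\bibitem{BF} R. Brunetti and K. Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, \emph{Commun. Math. Phys.} \textbf{208} (2000), 623--661.

\bibitem{BFV} R. Brunetti, K. Fredenhagen and R. Verch, The generally covariant locality principle -- a new paradigm for local quantum field theory, \emph{Commun. Math. Phys.} \textbf{237} (2003), 31--68.

\bibitem{BuF} D. Buchholz and K. Fredenhagen, Dynamical $C^*$-algebras and kinetic perturbations, \emph{Ann. Henri Poincar\'e} \textbf{22} (2021), 1001--1033.

\bibitem{Dimock} J. Dimock, Scalar quantum field in an external gravitational field, \emph{J. Math. Phys.} \textbf{20} (1979), 2549--2555.

\bibitem{EG} H. Epstein and V. Glaser, The role of locality in perturbation theory, \emph{Ann. Inst. H. Poincar\'e A} \textbf{19} (1973), 211--295.

\bibitem{Fewster} C.~J. Fewster, Endomorphisms and automorphisms of locally covariant quantum field theories, \emph{Rev. Math. Phys.} \textbf{25} (2013), 1350008.

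\bibitem{Fredenhagen} K. Fredenhagen, Locally covariant quantum field theory, arXiv:hep-th/0403007.

\bibitem{FNW} S.~A. Fulling, F.~J. Narcowich and R.~M. Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, II, \emph{Ann. Phys.} \textbf{136} (1981), 243--272.

\bibitem{Greaves} H. Greaves, Towards a geometrical understanding of the CPT theorem, \emph{Brit. J. Phil. Sci.} \textbf{61} (2010), 27--50.

\bibitem{GT} H. Greaves and T. Thomas, The CPT theorem, arXiv:1204.4674.

\bibitem{GL} D. Guido and R. Longo, An algebraic spin and statistics theorem, \emph{Commun. Math. Phys.} \textbf{172} (1995), 517--533.

\bibitem{Hollands} S. Hollands, A general PCT theorem for the operator product expansion in curved spacetime, \emph{Commun. Math. Phys.} \textbf{244} (2004), 209--244.

\bibitem{HW01} S. Hollands and R.~M. Wald, Local Wick polynomials and time ordered products of quantum fields in curved spacetime, \emph{Commun. Math. Phys.} \textbf{223} (2001), 289--326.

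\bibitem{HW10} S. Hollands and R.~M. Wald, Axiomatic quantum field theory in curved spacetime, \emph{Commun. Math. Phys.} \textbf{293} (2010), 85--125.

\bibitem{HW23} S. Hollands and R.~M. Wald, The operator product expansion in quantum field theory, arXiv:2312.01096.

\bibitem{Jost} R. Jost, Eine Bemerkung zum CTP Theorem, \emph{Helv. Phys. Acta} \textbf{30} (1957), 409--416.

\bibitem{Mack} G. Mack, All unitary ray representations of the conformal group $SU(2,2)$ with positive energy, \emph{Commun. Math. Phys.} \textbf{55} (1977), 1--28.

\bibitem{Shale} D. Shale, Linear symmetries of free boson fields, \emph{Trans. Amer. Math. Soc.} \textbf{103} (1962), 149--167.

\bibitem{Verch} R. Verch, A spin-statistics theorem for quantum fields on curved spacetime manifolds in a generally covariant framework, \emph{Commun. Math. Phys.} \textbf{223} (2001), 261--288.

\bibitem{Wald} R.~M. Wald, Existence of the $S$-matrix in quantum field theory in curved space-time, \emph{Ann. Phys.} \textbf{118} (1979), 490--510.

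\end{thebibliography}

\end{document}
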